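\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\vev}{\bm{e}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vgamma}{\bm{\gamma}}
\newcommand{\vxi}{\bm{\xi}}

\title{Star and V-line 2-tensor tomography by one integration by parts}
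\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambartsoumian, Mishra, and Zamindar proved that the star transform on symmetric
$2$-tensor fields in $\Rb^2$ is invertible exactly when the star is not symmetric.
In particular, such a field is determined by its longitudinal, transverse, and mixed
V-line transforms. We give a short constructive proof of this theorem. On the lines
parallel to one branch of the star, an integration by parts expresses each moment of
the field through the data and the moments of lower order. The Weierstrass
approximation theorem then finishes the argument. The proof needs no Radon or Fourier
transform, no determinants, and no boundary value problems. We also give brief
derivations of closed-form inversion formulas for the star and V-line transforms.
\end{abstract}

\section{Introduction}\label{sec:intro}

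In single-scattering tomography one measures integrals over V-lines, or more generally
over stars, which are finite unions of rays with a common vertex. The star transform
of scalar functions was introduced by Zhao, Schotland, and Markel \cite{ZSM}.
Ambartsoumian and Latifi Jebelli \cite{AL} reduced its inversion to that of the Radon
transform. By examining the poles of the resulting multiplier, they showed that only
the symmetric stars fail to be invertible. Vector fields were treated by the same
reduction in \cite{ALM}. More recently, Ambartsoumian, Auel, and Latifi Jebelli
\cite{AAL} attached a constant coefficient differential operator to each scalar star
transform, and obtained an injectivity criterion from the Fourier transform and the
Paley--Wiener theorem.

Symmetric $2$-tensor fields were studied by Ambartsoumian, Mishra, and Zamindar
\cite{AMZ}; see \cite{AMZnum} for numerical experiments and \cite{BG,MPZ} for circular
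geometries. The result of \cite{AMZ} that concerns us is the full recovery theorem:
the tensor star transform is invertible if and only if it is not symmetric
\cite[Theorem 12]{AMZ}. Its two-branch case is the recovery of a field from its
longitudinal, transverse, and mixed V-line transforms \cite[Theorem 6]{AMZ}. The proof
for stars passes to Radon data, computes the determinant of a $3\times3$ matrix of
rational functions, applies B\'ezout's theorem, classifies the stars for which a factor
of the determinant vanishes identically, and inverts the Radon transform. The separate
proof for V-lines uses an elimination that leads to an elliptic boundary value problem,
with a different argument for perpendicular branches.

The proof given here replaces all of these steps by one identity,
formula \eqref{eq:key}. Differentiating the data along one branch returns the field
itself, plus derivatives of integrals over the branches transversal to it. When we test
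against a polynomial, these extra derivatives fall on the polynomial and lower its
degree. The equations for the moments of the field are therefore triangular, and the
transversal branches never have to be analyzed. Induction on moments along lines is a
classical device for the Radon transform. It appears in Strichartz's proof of the
support theorem \cite{Str} and in the stability estimates of Andersson and Boman
\cite{AB}, who also use Legendre expansions. To our knowledge, it has not been applied
to star transforms before.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:main} contains the whole
proof of the recovery theorem. Section \ref{sec:formulas}, on which that proof does not
depend, derives the closed-form formula of \cite[Theorem 11]{AMZ} with the same set of
singular directions, as well as closed-form formulas for V-lines. Extensions and
limitations of the method are listed in Section \ref{sec:remarks}.

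\section{Definitions, notations, and preliminary results}\label{sec:def}

Let $D_1\subset\Rb^2$ be the open disc of radius $r_1$ about the origin, and let
$C_c^2(S^2;D_1)$ be the space of $C^2$ symmetric $2$-tensor fields with compact support
in $D_1$. We regard a symmetric tensor $\vf$ as the column $(f_{11},f_{12},f_{22})^T$
and put $\langle\vf,\vg\rangle=f_{11}g_{11}+2f_{12}g_{12}+f_{22}g_{22}$. As usual,
$(x_1,x_2)^\perp=(-x_2,x_1)$, $\vu\odot\vv=\frac12(\vu\otimes\vv+\vv\otimes\vu)$, and
$\vu^2=\vu\odot\vu$.

For $\vgamma\in\Sb^1$, the directional derivative $D_{\vgamma}=\vgamma\cdot\nabla$ and
the \textbf{divergent beam transform}
\[
\Xc_{\vgamma}\vf(\vx)=\int_0^\infty\vf(\vx+r\vgamma)\,dr
\]
act componentwise. On compactly supported $C^1$ fields, the fundamental theorem of
calculus gives
\begin{equation}\label{eq:ftc}
D_{\vgamma}\Xc_{\vgamma}\vf=\Xc_{\vgamma}D_{\vgamma}\vf=-\vf.
\end{equation}
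Define the $3\times3$ matrix $A_{\vgamma}$ by
\[
A_{\vgamma}\vf=\big(\langle\vf,\vgamma^2\rangle,\
\langle\vf,\vgamma\odot\vgamma^\perp\rangle,\
\langle\vf,(\vgamma^\perp)^2\rangle\big)^T.
\]
These three numbers are the components of $\vf$ in the orthonormal basis
$\vgamma,\vgamma^\perp$. Hence $A_{\vgamma}$ is invertible. It is also clear that
$A_{-\vgamma}=A_{\vgamma}$.

\begin{defn}
Given distinct $\vgamma_1,\dots,\vgamma_m\in\Sb^1$ and non-zero real weights
$c_1,\dots,c_m$, the \textbf{star transform} is
\[
\Sc\vf=\sum_{j=1}^m c_jA_{\vgamma_j}\Xc_{\vgamma_j}\vf.
\]
Put $c(\vgamma_j)=c_j$, and $c(\vgamma)=0$ for all other $\vgamma\in\Sb^1$. The
transform is \textbf{symmetric} if $c(\vgamma)=c(-\vgamma)$ for every $\vgamma$, that
is, if its branches form opposite pairs with equal weights.
\end{defn}

\begin{defn}\label{def:V}
For linearly independent $\vu,\vv\in\Sb^1$, the \textbf{longitudinal}, \textbf{mixed},
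and \textbf{transverse V-line transforms} are given by
\[
(\Lc\vf,\Mc\vf,\Tc\vf)^T=A_{\vu}\Xc_{\vu}\vf+A_{\vv}\Xc_{\vv}\vf.
\]
\end{defn}

We treat $\Sc\vf$ as known on $\Rb^2$. As in \cite{AMZ}, its values on a sufficiently
large closed disc suffice: outside that disc it vanishes except on finitely many
half-strips, and it is constant along the direction of each half-strip.

\begin{rem}
In \cite[Section 7]{AMZ} the star transform is written with the dot product of $\Rb^3$
in place of $\langle\cdot,\cdot\rangle$. Since $\vf\cdot\vg=\langle E\vf,\vg\rangle$
for $E=\operatorname{diag}(1,\frac12,1)$, that operator is $\Sc E$. Applying our results
to $E\vf$ gives the same results in that convention.
\end{rem}

\section{Full recovery of a tensor field from its star transform}\label{sec:main}

\begin{theorem}\label{th:main}
The star transform $\Sc$ is injective on $C_c^2(S^2;D_1)$ if and only if it is not
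symmetric. In that case $\vf$ is recovered explicitly from $\Sc\vf$ by the recursion
\eqref{eq:key} and the series \eqref{eq:series} below.
\end{theorem}

\begin{proof}
\textbf{\textit{Non-symmetric stars.}} Choose $\vgamma$ with
$c(\vgamma)\ne c(-\vgamma)$. Then the matrix
$B=\big(c(\vgamma)-c(-\vgamma)\big)A_{\vgamma}$ is invertible. Write $(t,y)$ for the
point $t\vgamma+y\vgamma^\perp$, let $\vgamma_j=(a_j,b_j)$ in these coordinates, and
put $J=\{j:b_j\ne0\}$. By \eqref{eq:ftc} we have
$\partial_t\Xc_{\pm\vgamma}\vf=\mp\vf$, and so
\[
B\vf(t,y)=-\partial_t\Sc\vf(t,y)
+\sum_{j\in J}c_jA_{\vgamma_j}\,\partial_t\int_0^\infty\vf(t+ra_j,\,y+rb_j)\,dr.
\]
Fix $y$. Since $b_j\neq 0$, each integrand has compact support in $(t,r)$. We may
therefore multiply by a polynomial $p(t)$ and integrate over $t\in\Rb$. In the sum,
integrate by parts and shift $t$ by $ra_j$. This gives
\begin{equation}\label{eq:key}
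\begin{split}
B\int_\Rb p(t)\,\vf(t,y)\,dt={}&-\int_\Rb p(t)\,\partial_t\Sc\vf(t,y)\,dt\\
&-\sum_{j\in J}c_jA_{\vgamma_j}\int_0^\infty\!\!\int_\Rb
p'(t-ra_j)\,\vf(t,\,y+rb_j)\,dt\,dr.
\end{split}
\end{equation}
If $p$ is constant, the last line is zero. Otherwise, it involves only integrals of
$\vf$ along lines $y=\mathrm{const}$ against the polynomials $t\mapsto p'(t-ra_j)$,
whose degree is less than that of $p$. By induction on the degree, for all $y$ at once,
\eqref{eq:key} computes $\int p(t)\vf(t,y)\,dt$ from $\Sc\vf$ for every polynomial $p$.

By the Weierstrass theorem, these integrals determine the continuous function
$\vf(\cdot,y)$, which is supported in $[-r_1,r_1]$. Explicitly, if
$\ell_0,\ell_1,\dots$ are the orthonormal Legendre polynomials of that interval, then
\begin{equation}\label{eq:series}
\vf(\cdot,y)=\sum_{n=0}^\infty\ell_n\int_\Rb\ell_n(t)\,\vf(t,y)\,dt
\qquad\text{in }L^2(-r_1,r_1)\text{, for every }y.
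\end{equation}

\noindent\textbf{\textit{Symmetric stars.}} We use the standard construction of
functions invisible from finitely many directions (compare \cite[Theorem 2.3]{AAL}).
Let the branches be $\pm\vgamma_1,\dots,\pm\vgamma_k$, so that
\[
\Sc\vf(\vx)=\sum_{j=1}^k c_jA_{\vgamma_j}\int_\Rb\vf(\vx+r\vgamma_j)\,dr.
\]
Take $\vf=D_{\vgamma_1}\cdots D_{\vgamma_k}\vg$ with $0\ne\vg\in C_c^\infty(S^2;D_1)$.
Each integrand is the $r$-derivative of a compactly supported function, so
$\Sc\vf=0$. On the other hand, $\vf\neq0$ by \eqref{eq:ftc}.
\end{proof}

\begin{cor}\label{cor:V}
Every $\vf\in C_c^2(S^2;D_1)$ is recovered explicitly from $\Lc\vf$, $\Mc\vf$, and
$\Tc\vf$, whatever the opening angle of the V-line. It is also recovered from any star
transform with an odd number of branches.
\end{cor}

\begin{proof}
The star in Definition \ref{def:V} has $c(\vu)=1$ and $c(-\vu)=0$. An odd number of
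branches cannot be split into pairs. Thus neither star is symmetric.
\end{proof}

\section{Closed-form inversion formulas}\label{sec:formulas}

The formulas of this section come from splitting a tensor into its trace and its
trace-free part. This is the usual angular Fourier decomposition of tensor tomography
(see, e.g., \cite{PSU}). For $\vz\in\Rb^3$ put
\[
\pi_0\vz=z_1+z_3,\qquad \pi_2\vz=z_1-z_3+2iz_2,
\]
so that $(\pi_0,\pi_2):\Rb^3\to\Rb\times\Cb$ is a real linear isomorphism. If
$\vgamma=(\cos\theta,\sin\theta)$ and $\vg=A_{\vgamma}\vf$, then
$g_{11}+g_{22}=f_{11}+f_{22}$ and
\[
g_{11}-g_{22}=(f_{11}-f_{22})\cos2\theta+2f_{12}\sin2\theta,\qquad
2g_{12}=-(f_{11}-f_{22})\sin2\theta+2f_{12}\cos2\theta.
\]
In other words, all the matrices $A_{\vgamma}$ are diagonal in these coordinates:
\begin{equation}\label{eq:diag}
\pi_kA_{\vgamma}=e^{-ik\theta}\,\pi_k,\qquad k=0,2.
\end{equation}

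\subsection*{The star transform}

Let $\Rc\vf(\vxi,s)$ be the componentwise integral of $\vf$ over the line
$\vx\cdot\vxi=s$, where $\vxi\in\Sb^1$. Following \cite{AMZ}, let $\Zc_1$ be the finite
set of $\vxi\in\Sb^1$ orthogonal to some $\vgamma_j$. For $\vxi\notin\Zc_1$ put
\[
\Qc(\vxi)=-\sum_{j=1}^m\frac{c_jA_{\vgamma_j}}{\vxi\cdot\vgamma_j},
\qquad
w_k(\vxi)=\sum_{j=1}^m\frac{c_je^{-ik\theta_j}}{\vxi\cdot\vgamma_j}\quad(k=0,2),
\]
where $\theta_j$ is the polar angle of $\vgamma_j$. Let $\Zc_2$ be the set where
$w_0w_2=0$. This is the set $\Zc_2$ of \cite{AMZ}, because the vector
$\sum_jc_j\,\vgamma_j\odot\vgamma_j^\perp/(\vxi\cdot\vgamma_j)$ used there in place of
$w_2$ equals $\frac12(\operatorname{Im}w_2,\operatorname{Re}w_2,-\operatorname{Im}w_2)$.

\begin{theorem}\label{th:radon}
Let $\vf\in C_c^2(S^2;D_1)$. For $\vxi\in\Sb^1\setminus(\Zc_1\cup\Zc_2)$ the matrix
$\Qc(\vxi)$ is invertible, and
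\begin{equation}\label{eq:radon}
\Rc\vf(\vxi,s)=\Qc(\vxi)^{-1}\,\partial_s\Rc(\Sc\vf)(\vxi,s),\qquad s\in\Rb.
\end{equation}
If $\Sc$ is not symmetric, then $\Zc_1\cup\Zc_2$ is finite, so \eqref{eq:radon} and
continuity in $\vxi$ give all of $\Rc\vf$.
\end{theorem}

\begin{proof}
By \eqref{eq:diag} we have $\pi_k\Qc=-w_k\pi_k$, so $\Qc$ is invertible exactly when
$w_0w_2\ne0$. The rest follows the scalar argument of \cite{AL}.

For $\vxi\notin\Zc_1$, the support of $\vg=\Xc_{\vgamma_j}\vf$ meets each strip
$|\vx\cdot\vxi|\le C$ in a bounded set. Hence we may differentiate the identity
$\Rc[\vg(\cdot+t\vgamma_j)](\vxi,s)=\Rc\vg(\vxi,s+t\,\vxi\cdot\vgamma_j)$ at $t=0$.
By \eqref{eq:ftc}, this gives $-\Rc\vf=(\vxi\cdot\vgamma_j)\,\partial_s\Rc\vg$.
Summing over the branches, we get $\partial_s\Rc(\Sc\vf)=\Qc\,\Rc\vf$, which proves
\eqref{eq:radon}.

Suppose that $c(\vgamma)\ne c(-\vgamma)$ for some $\vgamma=(\cos\theta,\sin\theta)$.
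As $\vxi\to\vgamma^\perp$,
\[
(\vxi\cdot\vgamma)\,w_k(\vxi)\longrightarrow
\big(c(\vgamma)-c(-\vgamma)\big)e^{-ik\theta}\ne0,\qquad k=0,2.
\]
Thus $w_k(\vxi)\prod_j(\vxi\cdot\vgamma_j)$ is a non-zero homogeneous polynomial in two
variables, and it has finitely many zeros on $\Sb^1$.
\end{proof}

\subsection*{The V-line transforms}

After a rotation of the axes we may assume that $\vu=(u_1,u_2)$ and $\vv=(-u_1,u_2)$,
with $u_1u_2\ne0$. Let $\vev_1,\vev_2$ be the standard basis, and put
\[
\lambda=\frac{u_2^2-u_1^2}{2u_1^2},\qquad
G=\frac{i}{4u_1^2u_2}\,D_{\vu}D_{\vv}\big(\Lc\vf-\Tc\vf+2i\Mc\vf\big).
\]

\begin{theorem}\label{th:V}
For $\vf\in C_c^2(S^2;D_1)$ we have
\begin{align}
f_{11}+f_{22}&=\frac1{2u_2}\,\Xc_{\vev_2}D_{\vu}D_{\vv}(\Lc\vf+\Tc\vf),
\label{eq:trace}\\
(f_{11}-f_{22}+2if_{12})(\vx)&=
\begin{cases}
-\Xc_{\vev_1}G(\vx),&\lambda=0,\\[2mm]
\displaystyle-\frac1{2\pi}\iint_{\Rb^2}\frac{G(x_1+a,\,x_2+\lambda b)}{a+ib}\,da\,db,
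&\lambda\ne0.
\end{cases}\label{eq:dev}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{eq:ftc},
$D_{\vu}D_{\vv}(\Lc\vf,\Mc\vf,\Tc\vf)^T=-(A_{\vu}D_{\vv}+A_{\vv}D_{\vu})\vf$.
Applying $\pi_0$ and $\pi_2$, and using \eqref{eq:diag}, we obtain
\begin{align*}
D_{\vu}D_{\vv}(\Lc\vf+\Tc\vf)&=-2u_2\,\partial_{x_2}\pi_0\vf,\\
D_{\vu}D_{\vv}(\Lc\vf-\Tc\vf+2i\Mc\vf)
&=-\big[(u_1-iu_2)^2D_{\vv}+(u_1+iu_2)^2D_{\vu}\big]\pi_2\vf\\
&=-4iu_1^2u_2\,(\partial_{x_1}+i\lambda\partial_{x_2})\pi_2\vf.
\end{align*}
The second equation says that $(\partial_{x_1}+i\lambda\partial_{x_2})\pi_2\vf=G$.
Now \eqref{eq:ftc} gives \eqref{eq:trace}, and also \eqref{eq:dev} for $\lambda=0$.
For $\lambda\ne0$, apply the Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Hor},
\[
\phi(0,0)=-\frac1{2\pi}\iint_{\Rb^2}
\frac{(\partial_a+i\partial_b)\phi(a,b)}{a+ib}\,da\,db,\qquad\phi\in C_c^1(\Rb^2),
\]
to $\phi(a,b)=\pi_2\vf(x_1+a,x_2+\lambda b)$.
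\end{proof}

Formula \eqref{eq:trace} and the case $\lambda=0$ of \eqref{eq:dev} are forms of
\cite[Theorems 1 and 2]{AMZ}. The case $\lambda\ne0$ takes the place of the Dirichlet
problem in \cite[Theorem 6]{AMZ}. Both formulas use only V-lines with vertices in
$D_1$, since the differentiated data vanish outside the support of $\vf$.

\section{Additional remarks}\label{sec:remarks}

\begin{enumerate}
\item The derivation of \eqref{eq:key} uses neither the dimension nor the form of the
matrices $A_{\vgamma}$. Let $W(\vgamma)$, $\vgamma\in\Sb^{d-1}$, be matrices of a fixed
size, all but finitely many of them zero. Taking $y,b_j\in\Rb^{d-1}$, the same proof
shows that $\sum_{\vgamma}W(\vgamma)\Xc_{\vgamma}$ is injective on compactly supported
$C^1$ vector-valued functions in $\Rb^d$, as soon as $W(\vgamma)-W(-\vgamma)$ is
injective for a single $\vgamma$.

\item For symmetric tensors of order $N$ in the plane, let $A_{\vgamma}\vf$ again list
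the components of $\vf$ in the basis $\vgamma,\vgamma^\perp$. Then
$A_{-\vgamma}=(-1)^NA_{\vgamma}$. The proof of Theorem \ref{th:main} shows that the
corresponding star transform is injective if and only if
$c(\vgamma)\ne(-1)^Nc(-\vgamma)$ for some $\vgamma$.

\item The moments in \eqref{eq:key} are computed from $\Sc\vf$ alone. They should not
be confused with the moment V-line transforms of \cite[Section 6]{AMZ}, which are
additional data. Those transforms, the kernels of $\Lc$, $\Tc$, $\Mc$ taken
individually, and the recovery of special fields from partial data are separate topics
of \cite{AMZ} and are not treated here.

\item The recursion \eqref{eq:key} is exact, but we make no claim about its numerical
stability. The formulas of Section \ref{sec:formulas} are likely to be better suited
to computation.
\end{enumerate}

\end{document}
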